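# Bubbling of Cone Spherical Surfaces and Flat Surfaces of Zero Area

Claude

*Autonomous unpublished manuscript*

**Abstract.** The forgetful map sends a cone spherical surface with prescribed angles to its underlying pointed Riemann surface. Mondello and Panov proved that this map is proper when the angles satisfy a non-bubbling condition. We prove the converse, in every genus and for every angle vector with non-empty moduli space. In positive genus, every bubbling type allowed by the Gauss–Bonnet formula occurs with the angles held fixed. The bubbling surfaces are obtained by deforming flat surfaces with conical ends and zero regularized area. We construct such flat surfaces by gluing slit cones in positive genus, and by a minimum principle in genus zero.

## 1 Introduction

Fix $g\ge0$ and $n\ge1$ with $2g-2+n>0$, and an angle vector $\theta\in\mathbb R_+^n$. A *cone spherical surface* is a closed oriented surface of genus $g$ with a metric of curvature one having a cone of angle $2\pi\theta_i$ at each labeled point $x_i$. Its area is $2\pi\chi(\theta)$, where
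$$\chi(\theta)=2-2g+\sum_{i=1}^n(\theta_i-1).$$
We always assume $\chi(\theta)>0$. The angle vectors for which the moduli space $\mathcal Msph_{g,n}(\theta)$ of these surfaces is non-empty are determined in [MP16, MP19, E20]. Much less is known about the metrics in a given conformal class, that is, about the *forgetful map*
$$\mathcal F:\mathcal Msph_{g,n}(\theta)\longrightarrow\mathcal M_{g,n}.$$
See [E21] for a survey.

A basic difficulty is that area may concentrate at finitely many points while the conformal structure stays bounded. Call a pair $(I,b)$, with $I\subsetneq\{1,\dots,n\}$ and $b\in\mathbb Z_{\ge0}$, a *resonance* if
$$\chi(\theta)=2\sum_{i\in I}\theta_i+2b. \tag{1.1}$$
This says that the area equals that of $b$ unit spheres together with one football of angle $2\pi\theta_i$ for each $i\in I$. The *non-bubbling condition* is the absence of resonances. Under this condition, Bartolucci and Tarantello [BT02] proved compactness in a fixed conformal class when all $\theta_i>1$, and Mondello and Panov [MP19, Theorem E] proved that $\mathcal F$ is proper. The existence theorem of [BDM11] and the degree formula of [CL15] assume it as well.

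At a resonance, $\mathcal F$ is easily seen not to be proper if a co-axial metric exists. Degenerations have also been studied for tori with one odd angle $\theta_1$ and for their four-point quotients [LW10, EG15, EGMP22]. However, most resonant angle vectors admit no co-axial metric. For these, to our knowledge, it was not known in general whether bubbling takes place. We show that it always does.

**Theorem 1.1.** *Assume that $\mathcal Msph_{g,n}(\theta)$ is non-empty. Then $\mathcal F$ is proper if and only if $\theta$ satisfies the non-bubbling condition.*

The bubbles can be prescribed. Let $d(\theta)$ be the $\ell^1$-distance from $(\theta_1-1,\dots,\theta_n-1)$ to the set of integer vectors with odd sum.

**Theorem 1.2.** *Let $(I,b)$ be a resonance. Assume that either*

1. *$g\ge1$, or*
2. *$g=0$, $d(\theta)>1$, and $\theta_i\notin\mathbb Z$ for all $i\in I$.*

*Then there are spherical metrics with angle vector exactly $\theta$ whose conformal structures converge in $\mathcal M_{g,n}$ and whose area measures converge to*
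$$4\pi\sum_{i\in I}\theta_i\,\delta_{x_i}+4\pi\sum_{l=1}^b\delta_{y_l}, \tag{1.2}$$
*where the $y_l$ are distinct unmarked points. These metrics can be taken non-co-axial, unless $g=1$ and all $\theta_i$ are integers.*

**Remark.** The conformal structures in Theorem 1.2 converge but need not be constant. The angles are constant. This differs from constructions of bubbling solutions for mean field equations such as [EF14], where a parameter tends to a critical value. In that setting a finite-part integral governs the side from which the critical value is approached [CCL03, EF14]. Our regularized area is such an integral, and the main task is to find its zeros.

The strategy is as follows. The rescaled core of a bubbling surface should be a flat surface with conical ends, as it is for the tori in [EGMP22]. We first show that such a flat surface deforms into spherical ones if its regularized area vanishes (Proposition 3.1). Next we show that suitable degenerate zeros of the area produce genuine zeros (Lemma 4.3). In positive genus a degenerate zero is built by hand (Proposition 5.1). In genus zero, the absence of zeros would force a function to have a minimum, although its logarithm is strictly superharmonic along a holomorphic disk through each point (Proposition 5.5).

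The paper is organized as follows.

- Section 2 introduces flat surfaces with conical ends and their regularized area.
- Section 3 passes from flat surfaces to spherical surfaces.
- Section 4 presents the splitting and rescaling deformations.
- Section 5 constructs flat surfaces of zero area, proves the theorems, and gives examples.

## 2 Preliminaries

### 2.1 Cone spherical surfaces

We give $\mathcal Msph_{g,n}(\theta)$ the Lipschitz topology, as in [EMP23].

**Lemma 2.1.** *Let $h_k$ be spherical metrics with angle vector $\theta$ on a fixed pointed surface. Suppose that their conformal structures converge in $\mathcal M_{g,n}$, and that $h_k\to0$ locally uniformly outside a finite set. Then $\mathcal F$ is not proper.*

*Proof.* Since $2g-2+n>0$, the punctured surface contains a closed curve that is not homotopic to any power of a loop around a puncture. We may take it to avoid the finite set, so that its $h_k$-length tends to zero. On a fixed cone spherical surface, the lengths of such curves have a positive lower bound. Hence no subsequence of $(h_k)$ converges in the moduli space. ∎

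A surface is *co-axial* if it has a developing map $D$ whose monodromy consists of maps $w\mapsto e^{i\alpha}w$. Then $\varepsilon D$ is the developing map of a metric with the same angles and conformal structure for every $\varepsilon>0$; see [UY00]. Letting $\varepsilon\to0$ gives the following known fact.

**Corollary 2.2.** *If $\mathcal Msph_{g,n}(\theta)$ contains a co-axial surface, then $\mathcal F$ is not proper.*

We will also use [MP16, Theorem 1]: *a cone spherical surface of genus zero satisfies $d(\theta)\ge1$, and is co-axial if $d(\theta)=1$.*

### 2.2 Flat surfaces with conical ends

Let $S$ be a closed oriented surface of genus $g$. Choose finitely many *special points* $z_a$, with real *weights* $\varphi_a\ne0$ satisfying $\sum(\varphi_a-1)=2g-2$. Write $\dot S$ for their complement.

**Definition 2.3.** A *flat surface* $Y$ with these weights is an oriented Euclidean structure on $\dot S$ whose developing map has the form
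$$f=w_a+z^{\varphi_a}$$
in some coordinate $z$ centered at $z_a$, for each $a$. We call $z_a$ a *cone point* if $\varphi_a>0$ and an *end* if $\varphi_a<0$.

Let $\rho:\pi_1(\dot S)\to\mathrm{Isom}^+(\mathbb C)$ be the monodromy. Its linear part defines a unitary local system $L$ of rank one, and $\omega=df$ is a closed $L$-valued form. Conversely, take a multivalued holomorphic form on $\dot S$ with unitary multipliers, no zeros, and order $\varphi_a-1$ at $z_a$. It defines a flat surface provided that it has no residue at the ends of integer weight.

The *weights of a resonance* $(I,b)$ are
$$\theta_j\ \text{ at }x_j\ (j\notin I),\qquad -\theta_i\ \text{ at }x_i\ (i\in I),\qquad -1\ \text{ at }y_1,\dots,y_b.$$
Equation (1.1) is exactly the required condition on their sum. There is at least one end, since $\chi(\theta)>0$.

### 2.3 The regularized area

Let $V$ be the image of $H^1_c(\dot S,L)$ in $H^1(\dot S,L)$. By Poincaré duality,
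$$\langle[\alpha],[\beta]\rangle=\frac i2\int\alpha\wedge\bar\beta$$
is a non-degenerate Hermitian form on $V$. Only one of the two representatives needs to have compact support. We write $A(c)=\langle c,c\rangle$. This is the area form of [DM86, Th98].

The form $\omega$ is exact near the special points, so its class $c(Y)$ lies in $V$. This class vanishes if and only if $\rho$ fixes a point of $\mathbb C$.

**Definition 2.4.** The *regularized area* of $Y$ is $A(Y)=A(c(Y))$. We call $Y$ *null* if $L$ is non-trivial, $c(Y)\ne0$, and $A(Y)=0$.

If $F$ is any smooth $\rho$-equivariant map that is locally constant near the special points, then
$$A(Y)=\frac i2\int dF\wedge d\bar F. \tag{2.1}$$
Remove disjoint disks around the ends, containing no other special points. Call their boundaries $\gamma_a$ and the remaining surface $K$. Stokes' theorem gives
$$A(Y)=\mathrm{Area}(K)+\sum_{\text{ends}}\frac i2\oint_{\gamma_a}(f-w_a)\,d\bar f. \tag{2.2}$$

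If $\gamma_a$ is the circle $|f-w_a|=R$, its term is $-\pi|\varphi_a|R^2$. In general its term is $O(\ell^2)$, where $\ell$ is the length of $\gamma_a$ and the constant depends only on $\varphi_a$. Indeed, if $\varphi_a\notin\mathbb Z$, the monodromy is a fixed non-trivial rotation about $w_a$, so $|f-w_a|=O(\ell)$ on $\gamma_a$. If $\varphi_a\in\mathbb Z$, we may replace $w_a$ by a value of $f$ on $\gamma_a$.

Finally, let $\beta$ be a closed $L$-valued form with compact support. For small $t\in\mathbb C$, the local primitives of $\omega+t\beta$ are still orientation-preserving local diffeomorphisms. They define a flat surface with the same weights and with class $c(Y)+t[\beta]$.

## 3 From flat surfaces to spherical surfaces

We deform the monodromy and then apply the Ehresmann–Thurston principle [CEG87]. This is a regeneration argument in the spirit of [Po98]. For representation spaces near co-axial representations, see also [MP23].

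**Proposition 3.1.** *Let $Y$ be a flat surface with the weights of a resonance $(I,b)$. Suppose that $Y$ is null or that $c(Y)=0$. Then there are metrics $h_k$ as in Lemma 2.1 whose area measures converge to (1.2). If $Y$ is null, they are not co-axial.*

*Proof.* For $\kappa\ge0$, the metric
$$g_\kappa=\frac{|dw|^2}{(1+\kappa|w|^2)^2}$$
has curvature $4\kappa$. If $c(Y)=0$, translate $f$ so that $\rho$ fixes $0$. The metrics $4\kappa f^*g_\kappa$, with $\kappa\to0$, then have the required properties. From now on let $Y$ be null.

**(Step 1).** We solve the group relation up to a rotation.

Put $T_u(w)=(w+u)/(1-\kappa\bar uw)$ and $R_\lambda(w)=\lambda w$, where $|\lambda|=1$. The maps $T_uR_\lambda$ are the orientation-preserving isometries of $g_\kappa$ that do not send $0$ to $\infty$. In the coordinates $(\lambda,u)$, composition depends smoothly on $\kappa$ near $0$.

Take the standard presentation of $\pi_1(\dot S)$ and assign isometries to its generators as follows:

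- to a handle generator, $T_uR_\lambda$, with $\lambda$ given by $L$ and $u$ variable;
- to a loop around a point of non-integer weight, $T_uR_{e^{2\pi i\varphi_a}}T_u^{-1}$, with $u$ variable;
- to a loop around a point of integer weight, the identity.

Collect the variables in a complex vector $\xi$, and let $(\Lambda(\kappa,\xi),U(\kappa,\xi))$ be the coordinates of the relator. Then $\Lambda(0,\xi)=1$, and $U(0,\xi)$ is complex linear in $\xi$. This linear function is non-zero because $L$ is non-trivial.

Since $c=c(Y)\ne0$, we can choose $\beta$ with $\mathrm{Re}\langle c,[\beta]\rangle>0$. For small real $t$, the class $c_t=c+t[\beta]$ has $A(c_t)$ of the same sign as $t$. Let $\xi_t$ describe the monodromy of $\omega+t\beta$. The implicit function theorem gives a smooth $\xi(\kappa,t)$ with
$$\xi(0,t)=\xi_t,\qquad U(\kappa,\xi(\kappa,t))=0.$$
The relator is now a rotation about $0$ by an angle $\alpha(\kappa,t)$, which is smooth and satisfies $\alpha(0,t)=0$.

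**(Step 2).** We show that, with a sign independent of $t$,
$$\lim_{\kappa\to0^+}\frac{\alpha(\kappa,t)}{\kappa}=\pm4A(c_t). \tag{3.1}$$

Add one more puncture, and assign the inverse of the relator to the loop around it. This gives a representation. Choose equivariant maps $F_\kappa$ that are locally constant near each puncture, with value a fixed point of the corresponding isometry. Using a partition of unity, we may arrange that they converge smoothly, as $\kappa\to0$, to a map $F_0$ with values in $\mathbb C$.

Pull back the tangent bundle and the Levi-Civita connection of $g_\kappa$ by $F_\kappa$. We obtain a Hermitian line bundle on the punctured surface, flat near the punctures. Up to a common sign, its boundary holonomies have angles $2\pi\varphi_a$ and $-\alpha$. Since $\sum\varphi_a\in\mathbb Z$, Stokes' theorem gives
$$\alpha\equiv\pm4\kappa\int F_\kappa^*(\mathrm{area}_{g_\kappa})\pmod{2\pi}.$$
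By (2.1), the integral tends to $A(c_t)$. Both sides of the congruence tend to zero, so they are eventually equal. This proves (3.1).

For fixed small $t>0$ and sufficiently small $\kappa>0$, the numbers $\alpha(\kappa,t)$ and $\alpha(\kappa,-t)$ therefore have opposite signs. So there are $(\kappa_k,t_k)\to(0,0)$ with $\kappa_k>0$ and $\alpha(\kappa_k,t_k)=0$. They give representations $\rho_k$ of $\pi_1(\dot S)$ by isometries of $g_{\kappa_k}$, converging to $\rho$ in $\mathrm{PSL}(2,\mathbb C)$.

**(Step 3).** We realize $\rho_k$ by a metric.

On a fixed small disk about $z_a$, set $f_k=T_{w_{a,k}}(z^{\varphi_a})$. Here $w_{a,k}\to w_a$ is a fixed point of the peripheral isometry, and $w_{a,k}=w_a$ for integer weights. These maps extend over the complement of the disks to $\rho_k$-equivariant maps converging smoothly to $f$. This complement is compact, so $f_k$ is a local diffeomorphism there for large $k$.

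Put $h_k=4\kappa_kf_k^*g_{\kappa_k}$. On the disk about $z_a$,
$$h_k=\frac{4\kappa_k\varphi_a^2|z|^{2\varphi_a-2}|dz|^2}{(1+\kappa_k|z|^{2\varphi_a})^2}.$$
Thus $z_a$ has angle $2\pi|\varphi_a|$, and the points $y_l$ are smooth. The area of the disk tends to $4\pi|\varphi_a|$ at an end and to $0$ at a cone point. The conformal structure is constant on the disks. Outside them, $h_k/4\kappa_k$ converges smoothly to the flat metric. This gives all the convergence statements.

The image of $\rho$ contains a non-trivial rotation and has no fixed point in $\mathbb C$, so it is non-abelian. The same then holds for $\rho_k$ for large $k$, and $h_k$ is not co-axial. ∎

## 4 Deformations of flat surfaces

### 4.1 Collapsing sequences

**Definition 4.1.** Let $Y$ be a flat surface with a possibly empty set of distinguished cone points, called *nodes*. Let $Y_k$ be flat surfaces on the same smooth surface, with weights independent of $k$. We say that $Y_k$ *collapses onto* $Y$ if:

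1. the special points of $Y_k$ are those of $Y$ that are not nodes, together with points tending to the nodes;
2. away from the nodes the local systems agree, and $\omega_k\to\omega$ smoothly on compact subsets of $\dot S$;
3. $\omega_k=\omega$ on fixed neighborhoods of the special points of $Y$ that are not nodes.

A node is *active* if it is a limit of points of non-integer weight. The collapse is *essential* if there is no $L$-valued function $G$ with $dG=\omega$ that tends to zero at every active node.

In particular, every collapse onto a surface with $c(Y)\neq0$ is essential.

### 4.2 Splitting a cone point

**Lemma 4.2.** *Let $Y$ have non-trivial $L$ and a cone point $p$ of weight $\Theta$. Let $\psi_1,\dots,\psi_r\in\mathbb R\setminus\mathbb Z_{\le0}$ satisfy $\sum(\psi_j-1)=\Theta-1$. Then there is a sequence collapsing onto $Y$, with the single node $p$, in which $p$ is replaced by points of weights $\psi_j$.*

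*Proof.* Near $p$ we have $\omega=\Theta z^{\Theta-1}dz$. Choose distinct numbers $\zeta_j$ and put
$$\omega'_\varepsilon=\Theta\prod_j(z-\varepsilon\zeta_j)^{\psi_j-1}dz.$$
On a fixed annulus about $p$, this form has the same multiplier as $\omega$ and tends to $\omega$ as $\varepsilon\to0$.

If $\Theta\notin\mathbb Z$, every closed $L$-valued form on the annulus is exact. In that case put $\tau_\varepsilon=0$ and $\beta=0$. If $\Theta\in\mathbb Z$, let $\tau_\varepsilon\to0$ be the period of $\omega'_\varepsilon$ around the annulus. Choose a closed $L$-valued form $\beta$ on $\dot S$ that has period $1$ around $p$ and vanishes near the other special points. The obstruction to its existence lies in $H^2_c(\dot S,L)$, which is zero since $L$ is non-trivial.

In both cases, on the annulus,
$$\omega'_\varepsilon-\omega-\tau_\varepsilon\beta=du_\varepsilon,\qquad u_\varepsilon\to0.$$
Multiplying $u_\varepsilon$ by a cutoff joins $\omega'_\varepsilon$ on the inside to $\omega+\tau_\varepsilon\beta$ on the outside. For small $\varepsilon$, the resulting closed forms define the required flat surfaces. ∎

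### 4.3 Rescaling deformation

This deformation multiplies the collapsing parts of $Y_k$ by a complex number, while changing the rest very little.

**Lemma 4.3.** *Suppose that $Y_k$ collapses essentially onto $Y$, and that the local systems $L_k$ are non-trivial. If $A(Y)=0$ or $A(Y_k)\to0$, then there is a null surface with the weights of $Y_k$.*

*Proof.* **(Step 1).** We define a collapsed class.

About each node, of weight $\psi>0$, take a disk on which $\omega=d(z^\psi)$, and write $\log z=x+iy$. Choose a cutoff $\nu(x)$ that is $0$ near the center and $1$ near the boundary, with $0\le\nu'\le\psi/2$. Let $\eta$ be the form equal to $\omega$ outside these disks and to $d(\nu z^\psi)$ inside.

For large $k$, the moving special points lie where $\nu=0$. So $\eta$ defines a class $e_k$ in the space $V$ of $Y_k$. This class has a compactly supported representative independent of $k$, which also represents $c(Y)$ on $Y$. Writing $c_k=c(Y_k)$, we obtain
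$$\langle e_k,e_k\rangle=A(Y),\qquad \langle c_k,e_k\rangle\to A(Y). \tag{4.1}$$

Moreover $e_k\ne0$. Otherwise $\eta$ has an $L_k$-valued primitive. On a node disk it equals $u+\nu z^\psi$, where $u$ is a flat section. At an active node, the non-trivial local monodromy forces $u=0$. Replacing $u+\nu z^\psi$ by $u+z^\psi$ gives a primitive of $\omega$ that vanishes at all active nodes, contrary to the hypothesis.

**(Step 2).** For all large $k$ and all $s\in\mathbb C$ with $0<|s|\le2$, we realize
$$c_{k,s}=(1-s)e_k+sc_k$$
as the class of a flat surface with the weights of $Y_k$.

Put $\sigma=\exp((1-\nu)\log s)$, where $|\mathrm{Im}\log s|\le\pi$. Define
$$\omega_{k,s}=\begin{cases}s\omega_k+(1-s)\omega&\text{outside the node disks},\\ s\omega_k+d\big((\sigma-s)z^\psi\big)&\text{on the node disks}.\end{cases}$$
This is a smooth closed form of class $c_{k,s}$. It equals $s\omega_k$ where $\nu=0$, and it equals $\omega$ near the other special points. Outside the disks it is uniformly close to $\omega$.

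On the compact annuli where $\nu$ varies,
$$\omega_{k,s}=\sigma z^\psi\big[(\psi-\nu'\log s)\,dx+i\psi\,dy\big]+s(\omega_k-\omega).$$
The coefficient of $dx$ in the bracket has real part at least $\psi/2$ and bounded imaginary part. So the bracket is an orientation-preserving real linear map whose inverse is bounded independently of $s$. Also $|\sigma|\ge|s|/2$. Hence the last term is negligible compared with the first, uniformly in $s$. Thus $\omega_{k,s}$ defines a flat surface for large $k$.

**(Step 3).** We choose $s$.

Suppose first that $A(Y)\ne0$, so that $A(c_k)\to0$. For real $s$, equation (4.1) gives
$$A(c_{k,s})\to(1-s^2)A(Y),\qquad\langle c_{k,s},e_k\rangle\to A(Y),$$
uniformly on $[1/2,3/2]$. For large $k$, some $s$ in this interval has $A(c_{k,s})=0$ and $c_{k,s}\ne0$.

Now suppose that $A(Y)=0$. Since $e_k\neq0$, we may assume that $P_k=\langle c_k,e_k\rangle\ne0$. To arrange this, add to $\omega_k$ a sufficiently small compactly supported closed form that vanishes on the neighborhoods in Definition 4.1(3). The sequence still collapses onto $Y$. For a fixed large $k$,
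$$A(c_{k,s})=2\,\mathrm{Re}(sP_k)+O(|s|^2).$$
This takes both signs on every sufficiently small circle about $s=0$, so it vanishes at some $s\ne0$. There $\langle c_{k,s},e_k\rangle=sP_k\ne0$, and the surface is null. ∎

## 5 Flat surfaces of zero area

### 5.1 The case of positive genus

**Proposition 5.1.** *Let $g\ge1$ and let $(I,b)$ be a resonance. Then there is a null surface with its weights, unless $g=1$ and all $\theta_i$ are integers. In that case there is a flat surface with these weights and with class zero.*

*Proof.* Let $-a_1,\dots,-a_r$ be the weights of the ends, with $a_1\notin\mathbb Z$ if possible. An infinite Euclidean cone, slit along $q$ unit segments from its apex, is a punctured $2q$-gon with unit sides.

Slit a cone of angle $2\pi a_1$ along $2g$ distinct segments lying in a narrow sector. Slit cones of angles $2\pi a_2,\dots,2\pi a_r$ once each. Glue the resulting $4g$-gon in the standard way, using two consecutive slits for each commutator, and insert the $r-1$ bigons along one of the edges.

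We obtain a flat surface $Y$ of genus $g$ with the required ends and a single cone point $p$. Its weight is
$$\Theta=2g-1+\sum_{l=1}^r(a_l+1).$$
Cutting and regluing preserve area, so (2.2) gives $A(Y)=0$.

Develop the narrow sector with the apex at $0$. Let $P,Q$ be the tips of the two slits used for one commutator. The gluing isometry sends $P$ to $0$ and $0$ to $Q$. It is a non-trivial rotation about the circumcenter of $0,P,Q$, a non-zero point on the ray bisecting the angle $P0Q$. At least one of the two edges of this commutator carries no inserted bigons, so this rotation belongs to the monodromy group. In particular $L$ is non-trivial.

Equation (1.1) gives $\sum_{j\notin I}(\theta_j-1)=\Theta-1$. By Lemma 4.2, we can split $p$ into cone points of weights $\theta_j$, $j\notin I$. The resulting collapse is essential in each of the following cases.

- If $g\ge2$, two handles give rotations with different centers, so $c(Y)\ne0$.
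- If $a_1\notin\mathbb Z$, the first end gives a non-trivial rotation about $0$, so again $c(Y)\ne0$.
- If $\theta_j\notin\mathbb Z$ for some $j\notin I$, then $p$ is active. An $L$-valued primitive of $\omega$ must be $f$ minus the circumcenter above, and this does not vanish at $p$.

In these cases Lemma 4.3 gives a null surface. Otherwise $g=1$ and all weights are integers. The local system of a split surface then extends to a non-trivial local system on the torus. Hence $V=0$, and the split surface has class zero. ∎

### 5.2 The case of genus zero

Suppose that $m\geq2$ of the weights are not integers. Let $\mu$ be the sum of the fractional parts of the numbers $1-\varphi_a$. It is an integer with $1\le\mu\le m-1$. By [DM86, Corollary 2.21], the Hermitian form on $V$ has signature $(\mu-1,\,m-1-\mu)$, up to order. Points of integer weight do not affect $V$.

**Lemma 5.2.** *For the weights of a resonance with $g=0$ and $d(\theta)>1$, the Hermitian form is indefinite. In particular $m\ge4$.*

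*Proof.* Consider $v=(1-\varphi_1,\dots,1-\varphi_n)$, indexed by the labeled points. It is obtained from $(\theta_i-1)$ by sign changes and shifts by even integers. So its distance to the integer vectors of odd sum is $d(\theta)$. Its coordinates add up to the even number $2-2b$.

If $v$ is integral, this distance is $1$. Otherwise $m\ge2$. If $\mu=1$, rounding all coordinates down gives an integer vector of odd sum at distance $1$. If $\mu=m-1$, rounding up does so. Therefore $2\le\mu\le m-2$. ∎

We first treat *reduced* weights. By this we mean that $m\ge4$, every integer weight equals $-1$, and there is at least one end.

**Lemma 5.3.** *Every system of reduced weights is realized by a flat surface.*

*Proof.* This is an instance of the Heine–Stieltjes problem. Place the points of non-integer weight at $p_1,\dots,p_{m-1}\in\mathbb C$ and $p_m=\infty$. Let $b$ be the number of weights $-1$. Put
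$$P=\prod_{a<m}(w-p_a),\qquad W=\prod_{a<m}(w-p_a)^{\varphi_a-1},\qquad \gamma=\sum_{a<m}(\varphi_a-1).$$
Then $\gamma=2b-1-\varphi_m\notin\mathbb Z$. Consider the equation
$$t\Big(PQ''-P\frac{W'}{W}Q'+b(\gamma-b+1)w^{m-3}Q\Big)+EQ=0$$
for a scalar $t$ and polynomials $Q,E$ with $\deg Q\le b$ and $\deg E\le m-4$.

The left side has degree at most $b+m-4$. We therefore have $b+m-3$ bilinear equations in $([t:E],[Q])\in\mathbb P^{m-3}\times\mathbb P^b$, and they have a common zero. Necessarily $t\ne0$.

If $\deg Q=b'$, the leading coefficient gives $(b-b')(\gamma+1-b-b')=0$, so $b'=b$. The exponents at $p_a$ are $0$ and $\varphi_a\notin\mathbb Z$, so $Q(p_a)\ne0$. The roots of $Q$ are thus ordinary points of the equation. They are simple, and $Q''/Q'=W'/W$ at each of them. This says that $W\,dw/Q^2$ has no residue there. This form defines the required surface. ∎

Fix reduced weights. Put one end, of weight $-e$, at $\infty$, and let $N$ be the number of the other special points. Let $B$ be the set of tuples $z\in\mathbb C^N$ with distinct entries and sum zero for which
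$$\omega_z=\prod_{a=1}^N(w-z_a)^{\varphi_a-1}dw$$
has no residue at any end of weight $-1$. By Lemma 5.3, $B$ is non-empty. The regularized area $A(z)$ is continuous on $B$ by (2.2), and
$$A(\lambda z)=|\lambda|^{2e}A(z)\qquad(\lambda\in\mathbb C^*).$$

**Lemma 5.4.** *If there is no null surface with the given reduced weights, then $|A|$ has a positive lower bound on $B\cap\{\|z\|=1\}$.*

*Proof.* Suppose that $A(z^k)\to0$ with $\|z^k\|=1$. Pass to a subsequence along which the pointed spheres converge to a stable curve, which may be smooth.

**(Step 1).** We compare the scales of its components.

For each component $v$ there are Möbius coordinates $w_v$, depending on $k$, in which the special points converge to at least three distinct limits. Let $s_v=s_v(k)$ be the flat length of a fixed circle avoiding these limits. The product formula for $\omega_{z^k}$ shows that, along a subsequence, $\omega_{z^k}/s_v$ converges away from the limits to a non-zero form $\omega_v$. Its weight at a limit point is
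$$\psi=1+\sum(\varphi_a-1),$$
summed over the special points converging there.

Consider a node joining $v$ to $v'$, of weight $\psi$ on $v$. Center $w_v$ at one of the special points converging to this node, and let $t_k\to0$ be the diameter of that cluster. Then $w_v/t_k$ is a coordinate for $v'$. For a suitable constant $C$, the product formula gives
$$|\omega_{z^k}|\asymp s_v|w_v|^{\psi-1}|dw_v|\qquad\text{on }\ Ct_k\le|w_v|\le1/C. \tag{5.1}$$
In particular $s_{v'}\asymp s_vt_k^\psi$.

**(Step 2).** We obtain a collapsing sequence.

After passing to a further subsequence, choose $v$ with $s_v$ maximal for all $k$. The normalization of $z^k$ makes the original coordinate $w$ a coordinate for one of the components, and that component has scale $\asymp1$. Hence $s_v$ is bounded below, and
$$A(z^k)/s_v^2\to0. \tag{5.2}$$

By maximality, $\psi\ge0$ at every node of $v$. Suppose that $\psi=0$ at one of them. By (5.1), the corresponding annulus has area $\asymp s_v^2\log(1/t_k)$. All ends can be cut off, away from this annulus, by curves of length $O(s_v)$. Then (2.2) gives $A(z^k)/s_v^2\to+\infty$, contradicting (5.2).

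Thus all nodes of $v$ have positive weight. The residue conditions pass to the limit, so $\omega_v$ defines a flat surface $Y$. At its other special points, the normal coordinates of Definition 2.3 can be chosen to converge. Diffeomorphisms tending to the identity therefore arrange condition (3) of Definition 4.1. The rescaled surfaces collapse onto $Y$.

**(Step 3).** The collapse is essential.

Every node is active, because a cluster consisting only of weights $-1$ has negative weight. Suppose that $G$ is an $L$-valued primitive of $\omega_v$ vanishing at all nodes. At each other special point the weight is non-integral or $-1$, so $G$ tends to $0$ or $\infty$ there.

Consequently $dG/G$ is a meromorphic form on the sphere with a simple pole at every special point of $Y$. There are at least three of these. It has no zeros, since $\omega_v$ has none away from the special points. This is impossible.

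Lemma 4.3 and (5.2) now give a null surface, contrary to the hypothesis. ∎

**Proposition 5.5.** *Under hypothesis (2) of Theorem 1.2, there is a null surface with the weights of $(I,b)$.*

*Proof.* **(Step 1).** We show that reduced weights with an indefinite Hermitian form admit a null surface.

Suppose not. With $M=N(N-1)/2$, define
$$\Psi(z)=|A(z)|\prod_{a<a'}|z_a-z_{a'}|^{-2e/M}.$$
This function is continuous and invariant under scaling. By Lemma 5.4 it is positive, and on $\{\|z\|=1\}$ it tends to infinity when two points collide. Since $B$ is closed in the configuration space, $\Psi$ attains its minimum at some $z^*\in B$.

Put $\omega=\omega_{z^*}$ and $c=[\omega]$. The Hermitian form is indefinite and $A(c)\ne0$. So there is a compactly supported closed form $\beta$ with
$$\langle c,[\beta]\rangle=0,\qquad A(c)A([\beta])<0.$$
The flat surface $\omega+t\beta$ has Beltrami coefficient
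$$\frac{t\beta^{0,1}}{\omega+t\beta^{1,0}},$$
which is compactly supported and holomorphic in $t$. By [AB60], the solution $W_t(w)=w+O(1/w)$ of the Beltrami equation depends holomorphically on $t$.

Let $z(t)$ be the tuple $(W_t(z_a^*))$, translated to have sum zero. In the new coordinate, $\omega+t\beta$ is holomorphic and has the same orders as $\omega_{z(t)}$. It is therefore a constant multiple of $\omega_{z(t)}$. The constant has modulus one, by the normalization at infinity. Thus $z(t)\in B$, and for small $t$,
$$|A(z(t))|=|A(c)|-|t|^2|A([\beta])|.$$
The functions $\log|z_a(t)-z_{a'}(t)|$ are harmonic. Hence the mean of $\log\Psi(z(t))$ over a small circle about $0$ is strictly smaller than $\log\Psi(z^*)$. This contradicts minimality.

**(Step 2).** We reduce the general case to Step 1.

By Lemma 5.2, the weights of $(I,b)$ have $m\ge4$ and an indefinite form. They fail to be reduced only if there are cone points of integer weight. In that case put
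$$T=\sum_{\theta_j\in\mathbb Z}(\theta_j-1),$$
and choose a point of non-integer weight $\varphi$, taking a cone point if possible.

We have $\varphi+T>0$. This is clear for a cone point. Otherwise $|I|=m\ge4$, and
$$T=\sum_{i\in I}\theta_i+|I|-2+2b>|\varphi|.$$

Replace the chosen point and all integer cone points by a single cone point of weight $\varphi+T$. An end remains in both cases, so the new weights are reduced. Their non-zero fractional parts are unchanged, so the form is still indefinite. Step 1 gives a null surface $Y$ with the new weights.

Split the new cone point back by Lemma 4.2. The collapse is essential because $c(Y)\ne0$, and Lemma 4.3 gives the required null surface. ∎

### 5.3 Proofs of the main theorems

*Proof of Theorem 1.2.* Apply Proposition 3.1 to the flat surface given by Proposition 5.1 or Proposition 5.5. ∎

*Proof of Theorem 1.1.* If there is no resonance, $\mathcal F$ is proper by [MP19, Theorem E].

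Conversely, let $(I,b)$ be a resonance. Whenever $i\in I$ has $\theta_i\in\mathbb Z$, remove $i$ from $I$ and add $\theta_i$ to $b$. This preserves (1.1).

If $g\ge1$, or if $g=0$ and $d(\theta)>1$, the metrics constructed for Theorem 1.2 satisfy the hypotheses of Lemma 2.1. So $\mathcal F$ is not proper. In the remaining case, non-emptiness and [MP16, Theorem 1] give $d(\theta)=1$ and a co-axial surface. Corollary 2.2 then applies. ∎

### 5.4 Examples without co-axial metrics

If no $\theta_i$ is an integer, there is no co-axial surface. Indeed, $dD/D$ would have a pole at every labeled point and no zeros, contradicting $2g-2+n>0$. Here are two such angle vectors for which null surfaces are explicit.

**Example 5.6.** Let $g=1$ and $\theta=(a,a+2)$, with $a\notin\mathbb Z$. Then $(\{1\},0)$ is a resonance. A null surface is obtained from a cone of angle $2\pi a$ by making two nearby slits of equal length at the apex and gluing opposite sides of the resulting quadrilateral. The same operation on a football, with slits of length tending to zero, gives a bubbling family.

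**Example 5.7.** Let $g=0$ and $\theta=(\frac25,\frac25,\frac25,\frac{16}5)$. Then $(\{1,2,3\},0)$ is a resonance. Take a Euclidean triangle $\Delta$ with side lengths $\ell_i$. From each of three cones of angle $4\pi/5$, cut off the apex along a geodesic loop of length $\ell_i$. Glue the unbounded pieces to the sides of $\Delta$, identifying its three vertices. This flat surface has the weights of the resonance, and
$$A=\mathrm{Area}(\Delta)-\frac14\cot\frac{2\pi}5\,\big(\ell_1^2+\ell_2^2+\ell_3^2\big).$$
This is positive for an equilateral triangle and negative for a thin one. The triangles for which it vanishes give null surfaces. Each of them is a rescaled limit of spherical surfaces whose area concentrates equally at the three small cone points.
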